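\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofofclaim}{\noindent\emph{Proof of the Claim}:}{\hfill$\Diamond$\medskip}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Coarse planarity of minor-excluded graphs]{A short proof of the coarse
planarity of quasi-transitive graphs excluding a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esperet and Giocanti showed that a locally finite quasi-transitive graph with no
countable clique minor is quasi-isometric to a planar graph of bounded degree. We
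give a short proof that uses no structure theorem for graphs excluding a minor,
no tangles and no quasi-4-connected components. The main step is that if such a
graph has a thick end, and no three vertices separate two of its ends, then
contracting the parts of any partition into large finite connected sets makes it
planar. This follows from Halin's grid theorem and one application of the two
paths theorem.
\end{abstract}

\maketitle

\section{Introduction}

Georgakopoulos and Papasoglu \cite[Conjecture 9.3]{GP25} conjectured that a
locally finite vertex-transitive graph is quasi-isometric to a planar graph
unless it contains every finite graph as an asymptotic minor (roughly, as a minor
whose pieces can be kept arbitrarily far apart). This paper is about the
corresponding statement for ordinary minors. We start with the terms needed to
state it.

\smallskip

A graph is \emph{locally finite} if all its degrees are finite, and
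\emph{quasi-transitive} if its automorphism group has finitely many orbits of
vertices. Graphs $G$ and $H$ are \emph{quasi-isometric} if for some
$\lambda\ge1$ there is a map $f:V(G)\to V(H)$ such that every vertex of $H$ is
within distance $\lambda$ of the image of $f$, and
\[
\tfrac1\lambda\, d_G(u,v)-\lambda\le d_H(f(u),f(v))\le\lambda\, d_G(u,v)+\lambda
\qquad\text{for all }u,v\in V(G).
\]
We write $K_\infty$ for the countably infinite complete graph. Our purpose is to
give a simpler proof of the following theorem of Esperet and Giocanti.

\begin{theorem}[Theorem 1.3 in \cite{EG24}]\label{thm:main}
If a locally finite quasi-transitive graph has no $K_\infty$ minor, then it is
quasi-isometric to a planar graph of bounded degree.
\end{theorem}

Call a graph \emph{cohesive} if it is connected and the deletion of at most three
vertices never leaves two infinite components. Given a partition $\cP$ of $V(G)$,
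the \emph{quotient} $G/\cP$ is the simple graph obtained by identifying each part
to a vertex. The main step of our proof is the next result. (An end is
\emph{thick} if it contains infinitely many disjoint rays.)

\begin{theorem}\label{thm:contract}
Let $G$ be a cohesive, locally finite, quasi-transitive graph with a thick end
and no $K_\infty$ minor. Then there is an integer $m$ such that $G/\cP$ is planar
for every partition $\cP$ of $V(G)$ into finite connected sets, each with more
than $m$ vertices.
\end{theorem}

Theorem \ref{thm:main} follows by cutting the graph into cohesive pieces along
small edge cuts, making each piece planar, and reconnecting the pieces by
bridges.

\subsection*{Earlier proofs}

In \cite{EG24}, Theorem \ref{thm:main} is deduced from the structure theorem of
Esperet, Giocanti and Legrand-Duchesne \cite{EGL24}, which is where the
difficulty lies. That theorem is proved by reduction to a result of Thomassen
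\cite{Tho92} on quasi-4-connected graphs. The reduction goes through Tutte's
decomposition, a canonical tree-decomposition distinguishing the tangles of order
4 \cite{CHM22}, and an extension of Grohe's theory of quasi-4-connected
components \cite{Gro16} to infinite graphs with a group action. Hamann
\cite{Ham24} also starts from \cite{EGL24}, and obtains a quasi-transitive planar
graph. MacManus \cite{Mac26} recently extended Theorem \ref{thm:main} to graphs
that are only quasi-isometric to a $K_\infty$-minor-free graph. He uses the
infinite version of the Robertson--Seymour structure theorem \cite{DT99} and his
accessibility theorem \cite{Mac23}.

\smallskip

The reduction in \cite{EGL24} is delicate because separations of order three can
cross, and they must be removed in a way that respects both minors and
automorphisms. In a cohesive graph we simply leave them in place. They cut off
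only boundedly many vertices, so they cannot hide a large branch set, and this is
all that the two paths theorem requires. Apart from textbook facts, we use
without proof only Theorems \ref{thm:compact}, \ref{thm:halin} and
\ref{thm:2paths} below. These are classical, and none of them involves symmetry
or clique minors. In return, we do not recover the structure theorem of
\cite{EGL24}, or the stronger conclusions of \cite{Ham24,Mac26}.

\subsection*{Borrowed ideas}

The closest earlier result to Theorem \ref{thm:contract} is Thomassen's theorem
\cite{Tho92}, and the idea of building $K_\infty$ from the translates of one
non-planar subgraph is his. The tokens of Section \ref{sec:contract} are a form
of the pebble-pushing game of Bowler et al.\ \cite{BEE18}, who also use it to
find $K_\infty$ minors. The alternative between a jump and a cross is familiar
from the flat wall theorem, see \cite{KTW18}. Cutting a graph into pieces whose
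ends are hard to separate is a standard use of the theory of Dicks and Dunwoody
\cite{DD89,TW93}, and occurs in \cite{Mac26}. The reconnection by bridges is
taken from \cite{EG24}; see also \cite{Mac23,GM26}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and countable. We write $B_r(X)$ for the set of vertices at
distance at most $r$ from $X$. A \emph{model} of a graph $K$ in $G$ consists of
disjoint connected \emph{branch sets}, one for each vertex of $K$, such that the
sets of adjacent vertices are joined by an edge. If there is such a model, $K$ is
a \emph{minor} of $G$.

A partition of $V(G)$ is \emph{bounded} if, for some $c$, any two vertices in the
same part are at distance at most $c$ in $G$. The parts need not be connected. If
$u$ and $v$ lie in parts $P$ and $Q$ of such a partition $\cP$, then
$d_{G/\cP}(P,Q)\le d_G(u,v)\le(c+1)\,d_{G/\cP}(P,Q)+c$. This gives the following.

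\begin{observation}\label{obs:quot}
If $G$ has bounded degree and $\cP$ is a bounded partition, then $G/\cP$ has
bounded degree and is quasi-isometric to $G$.
\end{observation}

A \emph{ray} is a one-way infinite path, and its subrays are its \emph{tails}.
Two rays belong to the same \emph{end} if, for every finite set $Z$, they have
tails in the same component of $G-Z$. An end \emph{lives} in a set of vertices if
each of its rays has a tail there. Here are the three classical results we need.

\begin{theorem}[Erd\H os, see \cite{DS54}]\label{thm:compact}
A countable graph is planar if all its finite subgraphs are planar.
\end{theorem}

\begin{theorem}[Halin \cite{Hal65,Hal74}]\label{thm:halin}
Let $\omega$ be an end of a locally finite graph $G$.
\begin{enumerate}
\item If $\omega$ is thick, then $G$ contains disjoint rays $R_1,R_2,\ldots$ and
a family of disjoint paths, called \emph{rungs}, that meet these rays only in
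their endpoints, such that for every $j$ infinitely many rungs join $R_j$ to
$R_{j+1}$.
\item Otherwise there is an integer $k$ such that for every finite
$X\subseteq V(G)$ there is a set $Z$ of at most $k$ vertices for which $\omega$
lives in a component of $G-Z$ disjoint from $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Two paths theorem \cite{Sey80,Tho80}]\label{thm:2paths}
Let $F$ be a finite graph with four distinct \emph{terminals} $s_1,t_1,s_2,t_2$,
in which every $s_1t_1$-path meets every $s_2t_2$-path. Then there is a set
$W\subseteq V(F)$ containing the terminals such that each component of $F-W$ has
at most three neighbors, and the graph $F_W$ obtained from $F[W]$ by turning each
of these neighborhoods into a clique is planar.
\end{theorem}

We use the last theorem in the following form.

\begin{corollary}\label{cor:2paths}
Let $F$ be a finite graph with distinct terminals $s_1,t_1,s_2,t_2$ and a model
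of a non-planar graph. Suppose that for every set $Z$ of at most three vertices,
some component of $F-Z$ contains a terminal and meets every branch set. Then $F$
has an $s_1t_1$-path and an $s_2t_2$-path that are disjoint.
\end{corollary}

\begin{proof}
Otherwise take $W$ as in Theorem \ref{thm:2paths}. No branch set lies in a
component of $F-W$, since the neighborhood $Z$ of that component would violate
the hypothesis. So every branch set meets $W$. The intersections of the branch
sets with $W$ form a model of the same graph in $F_W$, because a path meeting $W$
exactly in its two endpoints gives an edge of $F_W$. But $F_W$ is planar.
\end{proof}

A \emph{cut} is a partition of $V(G)$ into two non-empty \emph{sides} $A$ and
$V(G)\setminus A$ such that the set $\delta A$ of edges between them is finite.
We name a cut by either of its sides. Its \emph{size} is $|\delta A|$, and it is
a \emph{bond} if both sides are connected. It \emph{separates} two ends if they
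live in different sides.

\smallskip

\emph{For the rest of this section, $G$ is connected, locally finite and
quasi-transitive, and $\Delta$ is its maximum degree.}

\begin{observation}\label{obs:bond}
Let $Z\subseteq V(G)$ be finite and let $C$ be a component of $G-Z$. Then every
component of $G-C$ meets $Z$ and is a side of a bond of size at most $\Delta|Z|$.
\end{observation}

Indeed, every component of $G-C$ sends an edge to $C$, and each such edge has an
endpoint in $Z$. The next lemma is a variant of an argument of Thomassen and
Woess \cite[Section 4]{TW93}.

\begin{lemma}\label{lem:detour}
For all $k$ and $d$ there is an integer $r$ with the following property. If
$d_G(u,v)\le d$, and $Z$ is a set of at most $k$ vertices and edges such that
$G-Z$ has a $uv$-path, then $G-Z$ has a $uv$-path of length at most $r$.
\end{lemma}

\begin{proof}
There are finitely many orbits of such pairs $(u,v)$, so we may fix $u$ and $v$.
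We show by induction on $k$ that, in any graph $G$, the distance $d_{G-Z}(u,v)$
takes only finitely many finite values for $|Z|\le k$. This is clear if $k=0$ or
if there is no $uv$-path. Otherwise fix a $uv$-path $P$. Either $Z$ avoids $P$,
and the distance is at most the length of $P$, or $Z$ contains one of the
finitely many vertices and edges $x$ of $P$, and induction applies to $G-x$.
\end{proof}

\begin{corollary}\label{cor:bonds}
For every $k$ there is $d\ge1$ such that the endpoints of the edges of any bond
of size at most $k$ are pairwise at distance at most $d$. Hence each edge lies in
finitely many such bonds, and these bonds form finitely many orbits.
\end{corollary}

\begin{proof}
Let $uv$ and $e$ be edges of the bond. After deleting all edges of the bond other
than $e$, the graph is still connected and every $uv$-path uses $e$. Now apply
Lemma \ref{lem:detour}.
\end{proof}

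Finally we need two known results, in the forms below. Section \ref{sec:known}
contains a short proof of each.

\begin{theorem}[Dicks and Dunwoody \cite{DD89}]\label{thm:DD}
For every $k$ there are a tree $T$ on which $\Aut(G)$ acts and an equivariant map
$\pi:V(G)\to V(T)$ such that
\begin{enumerate}
\item for each $e\in E(T)$, the preimages of the two components of $T-e$ are the
sides of a bond of size at most $k$, called the \emph{bond of $e$};
\item any two ends separated by a cut of size at most $k$ are separated by the
bond of some edge of $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[see Kr\"on and M\"oller \cite{KM08}]\label{thm:thin}
If $G$ has no thick end, then it has a bounded partition whose quotient is a
tree.
\end{theorem}

\section{Proof of Theorem \ref{thm:contract}}\label{sec:contract}

We first choose $m$. This is the only place where cohesion is used.

\begin{claim}\label{clm:robust}
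There are integers $m$ and $r$ such that for every connected set
$U\subseteq V(G)$ and every set $Z$ of at most three vertices, all but at most
$m$ vertices of $U$ lie in a single component of $G[B_r(U)]-Z$.
\end{claim}

\begin{proofofclaim}
Let $C$ be the unique infinite component of $G-Z$. Then $G-C$ is finite. By
Observation \ref{obs:bond} and Corollary \ref{cor:bonds}, it has at most three
components, and they have bounded size. So $G-C$ has at most $m$ vertices, for
some $m$ independent of $Z$. Let $r$ be given by Lemma \ref{lem:detour} for $k=3$
and $d=m+1$. Join two vertices of $U\cap C$ by a path in $G[U]$. Successive
vertices of $C$ on this path are at distance at most $m+1$. They are therefore
joined in $G-Z$ by a path of length at most $r$, which lies in $B_r(U)$.
\end{proofofclaim}

Suppose that $G/\cP$ is not planar, for some $\cP$ as in the statement. By
Theorem \ref{thm:compact}, $G$ contains a model $M$ of a finite non-planar graph
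whose branch sets are finite and have more than $m$ vertices each. By
quasi-transitivity there is $\rho$ such that every ball of radius $\rho$ contains
the image of $M$ under some automorphism. Put $\ell:=\rho+r$. We will construct a
$K_\infty$ minor.

\smallskip

Fix rays $R_1,R_2,\ldots$ and rungs as in Theorem \ref{thm:halin}, and picture
the rays from left to right. A finite set of vertices is \emph{initial} if it
meets each $R_j$ in an initial segment, possibly empty. Every finite set is
contained in an initial set. A \emph{position} is a tuple $a=(a_1,\ldots,a_n)$ of
distinct positive integers; we think of $n$ tokens, with token $i$ on $R_{a_i}$.
For an initial set $S$, an \emph{$S$-transition} from $a$ to $b$ consists of
disjoint rays $Q_1,\ldots,Q_n$ in $G-S$ such that $Q_i$ starts at the first
vertex of $R_{a_i}-S$ and shares a tail with $R_{b_i}$. The pair $(a,b)$ is a
\emph{move} if there is an $S$-transition from $a$ to $b$ for every initial set
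$S$.

Shifting one token to a neighboring free ray is a move, since some rung between
the two rays avoids $S$. Shifts connect any two positions in which the tokens
have the same order from left to right. We now use $M$ to change this order.

\begin{claim}\label{clm:moves}
Any position of $n$ tokens can be turned into any other by a sequence of moves.
\end{claim}

\begin{proofofclaim}
Let $N:=2(2n+\ell)+m+4$. Among $R_1,\ldots,R_N$, call the first $n$ and the last
$n$ rays \emph{outer}, all others \emph{inner}, and the $m+4$ middle ones
\emph{central}. There are thus $n+\ell$ non-central inner rays on each side.

If $S\subseteq S'$ are initial, an $S'$-transition extends backwards along the
rays to an $S$-transition. There are finitely many pairs of positions on
$R_1,\ldots,R_N$, so we can fix an initial set $S$ so large that \emph{every such
pair with an $S$-transition is a move}.

For each $j$ with $n\le j\le N-n$, choose a rung from $R_j$ to $R_{j+1}$ outside
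a fixed initial set containing $B_\ell(S)$. Join successive rungs along the inner
rays. This gives a path $H$ from a vertex $s_1$ of $R_n$ to a vertex $t_1$ of
$R_{N-n+1}$, with no other vertex on an outer ray. Let $H_0$ be a subpath of $H$
that meets all central rays and no other $R_j$, and put
\[
U:=B_\rho(H_0),\qquad Y:=B_r(U)=B_\ell(H_0).
\]
Then $Y$ avoids $S$, the set $U$ is connected, and we may assume that $M$ lies in
$U$.

\smallskip

\emph{Case 1: $Y$ meets an outer ray $R_p$.} By symmetry assume that $p\le n$.
There is a path $J$ in $G[Y]$ from $R_p$ to a central ray $R_q$ that has at most
$\ell$ vertices outside $H_0$ and meets $R_p\cup R_q$ only in its endpoints. So
on each side, at least $n$ non-central inner rays avoid $J$. Pick any token. By
shifts, put it on $R_q$ and put all other tokens on those rays. Route the chosen
token along $R_q-S$, then $J$, then $R_p$, and leave the others on their rays.
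This is an $S$-transition. Hence we can make any token the leftmost one without
changing the order of the others, and repeating this produces every order.

\smallskip

\emph{Case 2: $Y$ meets no outer ray.} For each inner ray $R_j$, let $I_j$ be a
finite initial segment of $R_j-S$ containing all vertices of $R_j$ in
$Y\cup V(H)$. Let $F$ be the union of $G[Y]$, $H$ and the paths $I_j$, together
with a new vertex $s_2$ adjacent to the first vertex of every $I_j$ and a new
vertex $t_2$ adjacent to the last vertex of every $I_j$.

We check the hypothesis of Corollary \ref{cor:2paths} for $F$ and $M$. Let
$Z\subseteq V(F)$ with $|Z|\le3$. By Claim \ref{clm:robust}, some component $C$
of $F-Z$ contains all but at most $m$ vertices of $U$. So $C$ meets every branch
set of $M$. Each of the $m+4$ central paths $I_j$ meets $U$, so four of them meet
$C$. One of these four avoids $Z$, and hence lies in $C$. If $s_2$ or $t_2$ is
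not in $Z$, then it is in $C$. Otherwise $Z$ contains at most one vertex of $H$,
and from this path $I_j$ we can follow $H$ to $s_1$ or to $t_1$ avoiding $Z$. In
both cases $C$ contains a terminal.

Therefore $F$ has an $s_1t_1$-path $P$ and an $s_2t_2$-path $Q$ that are
disjoint. The interior of $Q$ runs from the first vertex of some $I_p$ to the
last vertex of some $I_q$. Pick two tokens that are consecutive in the current
order. By shifts, put the left one on $R_n$, the right one on $R_p$, and all
others on outer rays different from $R_n$ and $R_{N-n+1}$. Route the left token
along $R_n-S$, then $P$, then $R_{N-n+1}$. Route the right token along the
interior of $Q$ and then the rest of $R_q$. Leave the others on their rays. These
routes are disjoint, since $F$ meets the outer rays only in $s_1$ and $t_1$, and
meets $R_q$ only in $I_q$. So they form an $S$-transition. Hence we can exchange
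any two consecutive tokens, and again we obtain every order.
\end{proofofclaim}

\begin{claim}\label{clm:clique}
$G$ has a $K_\infty$ minor.
\end{claim}

\begin{proofofclaim}
Say that finite connected sets $A_1,\ldots,A_n$ \emph{occupy} a position $a$ if
each $A_i$ contains the first vertex of a tail $L_i$ of $R_{a_i}$, and the sets
$A_i\cup V(L_i)$ are pairwise disjoint. Such a family can grow in three ways.
\begin{itemize}
\item If $(a,b)$ is a move, the sets can be enlarged to occupy $b$. Take an
initial set $S$ containing all of them and an $S$-transition $Q_1,\ldots,Q_n$.
Add to $A_i$ the vertices of $L_i$ in $S$ and a long enough initial segment of
$Q_i$.
\item If $a_j=a_i+1$, then $A_i$ and $A_j$ can be made adjacent. Take a rung from
$L_i$ to $L_j$ that avoids all the sets. Extend $A_i$ and $A_j$ along their tails
up to this rung, and add its interior to $A_i$.
\item A new set can be started. Take a tail of a free ray that avoids all the
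sets, and let $A_{n+1}$ consist of its first vertex.
\end{itemize}
By Claim \ref{clm:moves}, we can thus repeatedly start a new set and make it
adjacent to each earlier set in turn. The sets only grow and remain disjoint, so
their limits form a model of $K_\infty$.
\end{proofofclaim}

This contradiction proves Theorem \ref{thm:contract}.\hfill$\Box$

\begin{corollary}\label{cor:cohesive}
Every cohesive, locally finite, quasi-transitive graph with no $K_\infty$ minor
has a bounded partition whose quotient is planar.
\end{corollary}

\begin{proof}
If there is no thick end, apply Theorem \ref{thm:thin}. Otherwise let $m$ be as
in Theorem \ref{thm:contract}, and take a maximal family of disjoint connected
sets of size $m+1$. Each component of the rest of the graph has at most $m$
vertices; add it to one adjacent member of the family. The resulting parts have
diameter at most $3m$, and Theorem \ref{thm:contract} applies to them.
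\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $G$ be as in the statement, with maximum degree $\Delta$. Its components are
quasi-transitive and have finitely many isomorphism types, so we may assume that
$G$ is connected and has an edge. Take $T$ and $\pi$ from Theorem \ref{thm:DD}
and $d$ from Corollary \ref{cor:bonds}, both for $k=3\Delta$. Let $r$ be given by
Lemma \ref{lem:detour} for $k=3$ and this $d$.

For $uv\in E(G)$, let $T_{uv}$ be the path of $T$ from $\pi(u)$ to $\pi(v)$. For
$t\in V(T)$, let $V_t$ be the set of endpoints of the edges $uv$ with
$t\in V(T_{uv})$, and put
\[
G_t:=G[B_r(V_t)].
\]
A \emph{far side} for $t$ is the preimage under $\pi$ of the component of $T-e$
not containing $t$, for some $e\in E(T)$. We record two facts.
\begin{enumerate}
\item[(a)] If $A$ is a far side for $t$, then every vertex of $V_t\cap A$ is
incident with an edge of $\delta A$. Indeed, if $v\in A$ and $T_{uv}$ contains
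$t$, then $T_{uv}$ contains $e$, so $u\notin A$. It follows that $G_t$ has only
finitely many vertices in $A$.
\item[(b)] A non-trivial path or a ray with no edge in $G[V_t]$ lies in a far
side for $t$. Indeed, the paths $T_{uv}$ of its edges form a subtree that avoids
$t$.
\end{enumerate}

\begin{claim}\label{clm:cohesive}
Each $G_t$ is cohesive.
\end{claim}

\begin{proofofclaim}
Let $Z$ be a set of at most three vertices. We first show that two vertices of
$V_t$ joined by a path in $G-Z$ are also joined in $G_t-Z$. Split the path at its
vertices in $V_t$. By (b), each piece is a single edge or lies in a far side, so
by (a) its endpoints are at distance at most $d$. It can thus be replaced by a
path of length at most $r$ in $G-Z$, and this path lies in $G_t$. Taking
$Z=\emptyset$, we see that $G_t$ is connected.

Suppose that $G_t-Z$ has two infinite components, and take a ray in each. By (a),
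neither ray has a tail in a far side for $t$. So their ends in $G$ are not
separated by the bond of any edge of $T$, nor therefore by any cut of size at
most $3\Delta$. Hence the rays have tails in the same component of $G-Z$. Both
tails meet $V_t$ by (b), so they are joined in $G_t-Z$, a contradiction.
\end{proofofclaim}

For $v\in V(G)$, the nodes $t$ with $v\in V(G_t)$ form a finite subtree $T_v$,
namely the union of the paths $T_{xy}$ over the edges $xy$ meeting $B_r(v)$. As
$G$ is quasi-transitive, the trees $T_v$ have bounded size and the pairs $(v,t)$
with $v\in V(G_t)$ form finitely many orbits. Consequently the graphs $G_t$ have
finitely many isomorphism types, and the stabilizer of $t$ has finitely many
orbits on $V(G_t)$. Being a subgraph of $G$, the graph $G_t$ has no $K_\infty$
minor. By Claim \ref{clm:cohesive} and Corollary \ref{cor:cohesive}, each $G_t$
has a bounded partition $\cP_t$ with planar quotient, and we may take the bound
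to be independent of $t$.

For $st\in E(T)$, the set $X_{st}:=V(G_s)\cap V(G_t)$ contains the endpoints of
the edges in the bond of $st$. It is finite by (a), as each side of this bond is
far for $s$ or for $t$. Form a graph $G'$ from the disjoint union of the graphs
$G_t$ as follows: for each $st\in E(T)$, choose one vertex of $X_{st}$ and join
its copies in $G_s$ and $G_t$ by an edge. The new edges are bridges, and $G'$ has
bounded degree because the trees $T_v$ have bounded size.

\begin{claim}\label{clm:copies}
$G$ is the quotient of $G'$ by a bounded partition.
\end{claim}

\begin{proofofclaim}
Every edge of $G$ lies in some $G_t$, so identifying the copies of each vertex
turns $G'$ into $G$. Each edge of $T$ lies in some $T_v$, so $T$ has finitely
many orbits of edges. Since the graphs $G_t$ are connected, there is thus a
constant $c$ such that every $X_{st}$ has diameter at most $c$ in both $G_s$ and
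$G_t$. If $st\in E(T_v)$, the copies of $v$ in $G_s$ and $G_t$ are then at
distance at most $2c+1$ in $G'$. So any two copies of $v$ are at distance at most
$(2c+1)|E(T_v)|$, which is bounded.
\end{proofofclaim}

Together, the partitions $\cP_t$ form a second bounded partition $\cP$ of $G'$.
The graph $G'/\cP$ consists of the planar graphs $G_t/\cP_t$ joined by bridges.
Its finite subgraphs have planar blocks, so it is planar by Theorem
\ref{thm:compact}. By Observation \ref{obs:quot} and Claim \ref{clm:copies}, it
has bounded degree and is quasi-isometric to $G'$, and hence to $G$.\hfill$\Box$

\section{Proofs of the two known results}\label{sec:known}

The arguments of this section are not new, and are included for completeness. The
first selects the cuts that cross the fewest others, as in
\cite{Kro10,Dun16,CK24}.

\begin{proof}[Proof of Theorem \ref{thm:DD}]
The \emph{corners} of two cuts are the four intersections of a side of one with a
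side of the other. Two corners are \emph{opposite} if they use different sides of
both cuts. The cuts \emph{cross} if all corners are non-empty. Let $x(A)$ be the
number of bonds of size at most $k$ that cross the cut $A$. To see that it is
finite, fix a finite connected subgraph containing $\delta A$. A bond with no
edge in this subgraph has a side disjoint from it, and that side lies in a side
of $A$. By Corollary \ref{cor:bonds}, only finitely many bonds remain. Put
$w(A):=(|\delta A|,x(A))$, and order these pairs lexicographically.

If $C,C'$ are opposite corners of two crossing bonds $A,B$ of size at most $k$,
then
\begin{equation}\label{eq:uncross}
w(C)+w(C')<w(A)+w(B).
\end{equation}
Indeed, $|\delta C|+|\delta C'|\le|\delta A|+|\delta B|$ by counting edges. A
bond that fails to cross one of $A,B$ has a side disjoint from $C$ or from $C'$,
so it crosses at most one of $C,C'$. A bond that crosses neither $A$ nor $B$ has
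a side contained in a side of $A$ and a side contained in a side of $B$. These
are the same side because $A$ and $B$ cross, so this bond crosses no corner.
Finally, $B$ crosses $A$ but no corner. Hence $x(C)+x(C')<x(A)+x(B)$.

For each pair of ends separated by a cut of size at most $k$, take all cuts
separating them with $w$ minimum. Let $\cN$ be the resulting $\Aut(G)$-invariant
family. Its members are bonds, since replacing a disconnected side by the
component in which the end lives reduces the size. Suppose that $A,B\in\cN$
cross, that they were chosen for the pairs $p$ and $q$, and that $w(A)\ge w(B)$.
If the ends of $p$ live in opposite corners, then both these corners separate
$p$, contradicting \eqref{eq:uncross}. Otherwise they live in the two corners of
one side of $B$. An end of $q$ lives in a corner $C'$ of the other side. Then
$C'$ separates $q$ and the opposite corner separates $p$, again contradicting
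\eqref{eq:uncross}. So no two members of $\cN$ cross.

Fix a vertex $o$. The sides of members of $\cN$ that avoid $o$ are pairwise
disjoint or comparable. Each vertex $v$ lies in finitely many of them, as their
bonds meet a fixed $ov$-path. Together with $V(G)$, they therefore form a rooted
tree $T$ under inclusion. Let $\pi(v)$ be the smallest node containing $v$. The
bonds of the edges of $T$ are then exactly the members of $\cN$.

To obtain the action, associate with a node $t$ a choice of one side of each
member of $\cN$: the side avoiding $o$ if it contains $t$, and the other side if
not. This gives exactly the choices of pairwise intersecting sides in which every
vertex lies in all but finitely many chosen sides. Two nodes are adjacent when
their choices differ in one bond, and $\pi(v)$ chooses the sides containing $v$.
This description does not involve $o$, so $\Aut(G)$ acts on $T$ and $\pi$ is
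equivariant.
\end{proof}

The second proof verifies a version of Manning's bottleneck property
\cite{Man05}, and then uses the layering partition of \cite{CD00}.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Call a geodesic $x_{-i}\cdots x_i$, with $i\ge1$, \emph{bypassed} if its
endpoints are joined by a path avoiding $B_{i-1}(x_0)$. Its non-trivial subpaths
centered at $x_0$ are then bypassed too. Suppose that there are arbitrarily long
bypassed geodesics. By quasi-transitivity and K\H onig's lemma, there is a double
ray $(x_i)_{i\in\mathbb Z}$ all of whose segments $x_{-i}\cdots x_i$ are bypassed
geodesics. Its two halves belong to the same end $\omega$. Take $k$ from Theorem
\ref{thm:halin}(2), and $d$ from Corollary \ref{cor:bonds} for bonds of size at
most $k\Delta$. By Observation \ref{obs:bond}, some bond of size at most
$k\Delta$ has $x_{-d}\cdots x_d$ in one side while $\omega$ lives in the other.
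This bond has an edge on each half beyond that segment, contrary to the choice of
$d$. So for some $\rho\ge1$, no geodesic of length $2\rho$ is bypassed.

Fix a vertex $o$ and call $d_G(o,v)$ the \emph{level} of $v$. Put two vertices of
level $i$ in the same part if they are joined by a path within the levels at
least $i$. Distinct parts of the same level are non-adjacent, and a part of level
$i\ge1$ is adjacent to exactly one part of level $i-1$. So the quotient is a
tree.

Let $u,v$ lie in the same part, of level $i$. We show that $d_G(u,v)<4\rho$,
which is clear if $i<2\rho$. Otherwise, on a geodesic from $u$ to $o$, let $x$
and $y$ be the vertices at distance $\rho$ and $2\rho$ from $u$. Walk from $u$ to
$v$ within the levels at least $i$, and then along geodesics to $o$ and to $y$.
This walk contains a vertex $z$ with $d_G(x,z)<\rho$. The level of $z$ is
strictly between $i-2\rho$ and $i$, so $z$ lies on the geodesic from $v$ to $o$
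and $d_G(z,v)<2\rho$. Hence $d_G(u,v)<\rho+\rho+2\rho$.
\end{proof}

\section{Open problems}

To our knowledge, the conjecture of Georgakopoulos and Papasoglu remains open.
The reduction in Section \ref{sec:main} uses the excluded minor only through
Corollary \ref{cor:cohesive}, so it is natural to look for a coarse version of
Section \ref{sec:contract}. Two things are missing. First, the rays and rungs
should be far apart. Albrechtsen and Hamann \cite{AH24} find such grids when the
cycle space is generated by cycles of bounded length. Second, the paths $P$ and
$Q$ in Claim \ref{clm:moves} should be far apart, whereas Theorem
\ref{thm:2paths} only makes them disjoint.

\end{document}
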